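\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\RCHom}{\mathop{\mathsf{R}\mathcal{H}\mathit{om}}\nolimits}
\newcommand{\CEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\adj}{\mathsf{adj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
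\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Conic fibrations of smooth fourfolds]{Conic fibrations of smooth fourfolds:\\[0.5em] singularities of the base and derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon M\to X$ be an extremal contraction of a smooth projective fourfold onto a threefold. We classify the germs of $f$ over the singular points of $X$. There are exactly two. In the first, $X$ has a node and $f$ is the germ of the scheme of lines on a family of quadric surfaces. In the second, $X$ has a cusp and the fiber is a double plane. The second contraction is missing from the existing lists of contractions of smooth fourfolds; we show that it occurs on a Fano fourfold.

As a consequence we construct, for every such $f$, a semiorthogonal decomposition of $\D^b(M)$ into a categorical resolution of $X$ and a categorical resolution of a sheaf of quaternion orders on $X$.
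\end{abstract}

\maketitle

\section{Introduction}

This paper is about Mori fiber spaces $f\colon M\to X$ of relative dimension one with smooth total space. We work over $\C$. If all fibers are curves, then $X$ is smooth and $f$ is a conic bundle \cite{An}, and $\D^b(M)$ is built from the derived categories of $X$ and of a sheaf of Clifford algebras \cite{K08a}. Starting from $\dim M=4$, surfaces may appear among the fibers and $X$ may be singular.

Kuznetsov \cite{K10} worked out an example of this kind. In it $M$ is the scheme of lines on a family of quadric surfaces over a threefold, and $X$ is the discriminant double covering, which has nodes. He found that $\D^b(M)$ contains two resolutions of $X$ at once, a small one and a twisted noncommutative one. One would like to know how general this picture is. Which singularities can $X$ have, and does $\D^b(M)$ always resolve them in two ways? We answer both questions for fourfolds.

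To formulate the answer, take a symmetric $2\times2$ matrix of variables $P=(p_{ij})$ and one more variable $t$, and for $k=2,3$ put
$$
X_k=\{\det P=t^k\}\subset\Aff^4 .
$$
So $X_2$ has a node (type $A_1$) and $X_3$ has a cusp (type $A_2$). Let $M_k$ be the normalization of the hypersurface
\begin{equation}\label{conic}
p_{22}a_1^2-2p_{12}a_1a_2+p_{11}a_2^2=t^2c^2
\end{equation}
in $X_k\times\PP^2$, where $(a_1:a_2:c)$ are the coordinates on $\PP^2$. Our main result is the following.

\begin{theorem}\label{mt}
Let $f\colon M\to X$ be the contraction of a $K$-negative extremal ray on a smooth projective fourfold, with $\dim X=3$. Over the formal neighborhood of any singular point $x\in X$ the morphism $f$ is isomorphic to $M_2\to X_2$ or to $M_3\to X_3$. Accordingly,
\begin{itemize}
\item either $x$ is a node and $f^{-1}(x)$ is a pair of planes meeting in a point,
\item or $x$ is a cusp and $f^{-1}(x)$ is a plane of multiplicity two.
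\end{itemize}
There is a smooth Fano fourfold on which the second case occurs.
\end{theorem}

\begin{corollary}\label{high}
Let $M\to X$ be an extremal contraction of a smooth projective variety with $\dim M=\dim X+1\ge4$. Then a general three-dimensional linear section of $X$ has only nodes and cusps.
\end{corollary}

The two-dimensional fibers of contractions from fourfolds to threefolds were listed, as reduced surfaces, by Kachi \cite{Ka} and by Andreatta and Wi\'sniewski \cite{AW}. The pair of planes is on their lists. The introduction of \cite{AW} leaves open a description of the contractions themselves, including the singularities of the base, and gives one only when the fiber is a plane or a quadric (\cite[\S5.9]{AW}, see also the survey \cite{AM}). In that description the fiber is reduced and the base is smooth. The contraction $M_3\to X_3$ shows that it is incomplete for a plane. We use neither that description nor the lists of fibers.

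A cusp is terminal and analytically factorial, so it has no crepant resolution, even a Moishezon one. Thus the decomposition of \cite{K10} cannot hold literally in general. It does hold once the small resolution is replaced by a categorical one, in the sense of \cite{K08b}. Denote by $X_\sm$ the smooth locus of $X$, and by $X^\circ$ the complement in $X$ of the finitely many \emph{smooth} points with a two-dimensional fiber.

\begin{theorem}\label{sod}
For $f$ as in Theorem~\ref{mt} there are a sheaf of algebras $\CB$ of rank $4$ on $X$ and an $X$-linear semiorthogonal decomposition
$$
\D^b(M)=\langle\CA,\CC\rangle
$$
with the following properties.
\begin{enumerate}
\item $\CA$ contains $f^*\D^\perf(X)$ and coincides with it over $X_\sm$. The kernel of $Rf_*\colon\CA\to\D^b(X)$ is generated by the sheaves $\CO_\Sigma(-1)$, where $\Sigma$ runs over the planes lying over the singular points of $X$.
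\item $\CC$ contains $\D^\perf(X,\CB)$, and over $X^\circ$ it is equivalent to $\D^b(X^\circ,\CB)$. The algebra $\CB$ has finite global dimension over $X^\circ$.
\end{enumerate}
\end{theorem}

The existence of some nontrivial decomposition of $\D^b(M)$ was recently deduced from Kachi's results by Wu and Zhang \cite{WZ}. For an extension of \cite{K10} in another direction, to quadrics of higher dimension, see \cite{Sh}.

The paper is organized as follows. In section~\ref{s-mod} we study $M_2$ and $M_3$ and construct the Fano fourfold. In section~\ref{s-alg} we recall how anticanonical sections on $M$ become quaternions. In section~\ref{s-sing} we prove Theorem~\ref{mt}. Its key step is a study of the quaternion norm along a divisor of minimal discrepancy over $X$. Section~\ref{s-der} contains the proof of Theorem~\ref{sod}, and section~\ref{s-f} some remarks and questions.

\section{Geometry of the two models}\label{s-mod}

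We obtain both models as slices of one fivefold. For columns $a,\alpha\in\C^2$ write $a\wedge\alpha=a_1\alpha_2-a_2\alpha_1$ and $a^\perp=(-a_2,a_1)^T$. Consider the map
$$
(a,\alpha,\tau)\mapsto(P,t,\tau),\qquad P=\tau aa^T+\alpha\alpha^T,\quad t=a\wedge\alpha,
$$
from $\Aff^5$ to the hypersurface $X_0=\{\det P=\tau t^2\}\subset\Aff^5$. Regard the space of $(a,\alpha)$ as the chart $c=1$ of $\PP^4$ with coordinates $(a:\alpha:c)$. Let $M_0\subset X_0\times\PP^4$ be the closure of the graph. The group $\mathsf{SL}_2$ acts on it, and the equations
\begin{equation}\label{eqs}
c^2P=\tau aa^T+\alpha\alpha^T,\qquad c^2t=a\wedge\alpha,\qquad Pa^\perp=t\alpha
\end{equation}
hold on it.

\begin{proposition}\label{m0}
The variety $M_0$ is smooth, $\omega_{M_0}\cong\CO(-1)$, and $(a:c)$ defines a finite morphism $M_0\to X_0\times\PP^2$. The fiber of $M_0$ over a point with $P=0$, $t=0$ is the union of the planes $\{\alpha=\varepsilon a\}$ with $\varepsilon^2=-\tau$. The other fibers are conics, and for $t\ne0$ they are given by \eqref{conic}.
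\end{proposition}

\begin{proof}
By the first equation of \eqref{eqs}, $a$ and $c$ have no common zero on $M_0$. So the projection is a finite morphism. The chart $c\ne0$ is $\Aff^5$. Using a unipotent subgroup of $\mathsf{SL}_2$ we write the chart $a_1=1$ as the product of the line with coordinate $a_2$ and the slice $a=(1,0)$. On this slice \eqref{eqs} reads
\begin{equation}\label{chart}
\alpha_2=c^2t,\qquad p_{12}=t\alpha_1,\qquad p_{22}=c^2t^2,\qquad \tau=c^2p_{11}-\alpha_1^2 .
\end{equation}
All solutions with $c\neq0$ lie in the graph, so the slice is $\Aff^4$ with coordinates $c,\alpha_1,p_{11},t$. The chart $a_2\ne0$ is similar, and $M_0$ is smooth. The standard volume form of the chart $c=1$ is, up to a sign,
$$
d\Big(\frac1c\Big)\wedge\frac{da_2}{c}\wedge\frac{d\alpha_1}{c}\wedge c\,dt\wedge c^2dp_{11}.
$$
It has a simple pole along $c=0$, whence $\omega_{M_0}\cong\CO(-1)$.

If $t\ne0$, the third equation of \eqref{eqs} determines $\alpha$, and the second becomes \eqref{conic}. If $t=0$ and $P\ne0$, then $P$ has rank one and both $a$ and $\alpha$ lie in its image. The first equation then defines a conic, which is smooth when $\tau\ne0$. If $P=0$ and $t=0$, the first two equations give the planes.
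\end{proof}

\begin{corollary}\label{slices}
The hypersurfaces $\{\tau=1\}$ and $\{\tau=t\}$ in $M_0$ are smooth and isomorphic to $M_2$ and $M_3$ respectively. Their anticanonical bundles are relatively very ample. The central fiber of $M_2$ is a pair of planes meeting in a point. The central fiber of $M_3$ is a plane $\Sigma$ of multiplicity two, and there is an exact sequence
$$
0\to\CO_\Sigma(2)\to\CN^\vee_{\Sigma/M_3}\to\CI_o\to0,
$$
where $o\in\Sigma$ is the point $a=0$.
\end{corollary}

\begin{proof}
In the chart $c=1$ the two equations are $\tau=1$ and $\tau=a\wedge\alpha$. In the chart \eqref{chart} they are $c^2p_{11}-\alpha_1^2=1$ and $t=c^2p_{11}-\alpha_1^2$. So both hypersurfaces are smooth. They are finite and birational over \eqref{conic}, and they have canonical bundle $\CO(-1)$ by adjunction. In the chart \eqref{chart} the central fiber of $M_3$ has ideal $(p_{11},\alpha_1^2)$.

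The section $dt$ of $\CN^\vee_{\Sigma/M_3}$ equals $a\wedge d\alpha$ in the first chart and $c^2dp_{11}$ in the second. So $dt/c^2$ is a section of $\CN^\vee_{\Sigma/M_3}(-2)$ whose only zero is a simple one at $o$. Finally, $\det\CN^\vee_{\Sigma/M_3}\cong\CO_\Sigma(2)$ by adjunction.
\end{proof}

Now we make the cuspidal model global. Take general quadratic forms $p_{11},p_{22}$ and a general linear form $t$ on $\PP^3$. Let $\tau$ be a general quadratic form vanishing at their four common zeros. Let
$$
X=\{p_{12}^2=p_{11}p_{22}-\tau t^2\}
$$
be the corresponding quartic double solid, where $p_{12}$ is a new variable of weight~$2$.

\begin{proposition}\label{fano}
The threefold $X$ has four cusps and no other singularities, and it is the base of an extremal contraction of a smooth Fano fourfold.
\end{proposition}

\begin{proof}
By Bertini's theorem the branch quartic is smooth outside $t=0$. On $t=0$ it is singular only at the four points. At each of them $p_{11},p_{22},t$ are local coordinates and $\partial\tau/\partial t\ne0$, so $X$ has a cusp.

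Let $\Gm$ act on $M_0$ with weight $2$ on $P$ and $\tau$, weight $1$ on $t$ and $\alpha$, and weight $0$ on $a$ and $c$. Put
$$
M=\big(M_0\times_{\Aff^4}(\C^4\setminus0)\big)/\Gm ,
$$
where both maps to $\Aff^4$ are given by $(p_{11},p_{22},t,\tau)$. Then $M$ is finite over $X\times\PP^2$.

To check smoothness, first form the same quotient $\widetilde M$ using only the maps $(p_{11},p_{22},t)$ to $\Aff^3$. The diagonal matrices in $\mathsf{GL}_2$ and the scalings $(a,\tau)\mapsto(\mu a,\mu^{-2}\tau)$ generate a torus acting on $M_0$, whose orbits in $\Aff^3$ are the coordinate strata. The map $\C^4\setminus0\to\Aff^3$ is transversal to these strata, so $\widetilde M$ is smooth. Next, $M\subset\widetilde M$ is a general member of the linear system spanned by the coordinate $\tau$ and by the quadrics through the four points. The base locus consists of four planes. Along them $M$ is smooth, as one sees in the charts of Proposition~\ref{m0} from $\partial\tau/\partial t\ne0$. Elsewhere Bertini's theorem applies.

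The volume forms of $M_0$, $\C^4$ and $\Aff^4$ have weights $4$, $4$ and $7$. Since $4+4-7=1$, the bundle $\omega_M^{-1}$ is the pullback of $\CO_X(1)\boxtimes\CO_{\PP^2}(1)$. So $M$ is Fano.

It remains to see that $M\to X$ has relative Picard number one. As $X$ is factorial and no divisor is contracted to a curve or a point, it is enough to check that preimages of prime divisors are irreducible. The only divisor with singular general fiber is $\{\tau=0\}$, and over it the conic \eqref{conic} splits only after adjoining $\sqrt{p_{22}}$. The forms $p_{11}$ and $p_{22}$ cut distinct reduced irreducible curves on the quadric $\tau=0$. So $p_{22}$ is not a square on its double covering $p_{12}^2=p_{11}p_{22}$.
\end{proof}

\section{The quaternion algebra}\label{s-alg}

Let $f\colon M\to X$ be as in Theorem~\ref{mt}. A prime divisor on $M$ that does not dominate $X$ has degree zero on the extremal ray, so it is the pullback of a Cartier divisor. Hence $X$ is factorial, all fibers have dimension at most two, and only finitely many have dimension two. We use the following known facts.
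\begin{itemize}
\item $X$ has rational singularities \cite[Corollary 7.4]{Ko}. Being factorial, it is Gorenstein.
\item Near a point with a one-dimensional fiber, $X$ is smooth and $f$ is a conic bundle (\cite{An}, \cite[(4.1)]{AW}).
\item The line bundle $L=\omega_{M/X}^{-1}$ is $f$-globally generated \cite{Ka}.
\end{itemize}

The next construction is that of the spinor bundle and the even Clifford algebra in \cite{K08a,K10}, written so that it needs no quadratic form as an input. By Kawamata--Viehweg vanishing $Rf_*\CO_M=\CO_X$ and $R^{>0}f_*L=0$. By duality $Rf_*L^{-1}\cong\CO_X[-1]$. The unit section of $\CO_X$ thus gives an extension
\begin{equation}\label{spin}
0\to\CO_M\to\CS\to L\to0
\qquad\text{with}\qquad Rf_*(\CS\otimes L^{-1})=0 .
\end{equation}
Note that $\CS\otimes L^{-1}\cong\CS^\vee$. Put $\CB=f_*\CEnd(\CS)$ and let $\CE\subset\CB$ be the traceless part.

\begin{lemma}\label{alg}
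We have $Rf_*\CEnd(\CS)\cong\CB$. The map taking an endomorphism $s$ to the composition $\CO_M\to\CS\xrightarrow{s}\CS\to L$ is an isomorphism $\CE\cong f_*L$.
\end{lemma}

\begin{proof}
By \eqref{spin}, restriction to $\CO_M$ gives $Rf_*\CEnd(\CS)\cong Rf_*\CS$. The latter is an extension of $f_*L$ by $\CO_X$, and the subsheaf $\CO_X$ corresponds to the scalars.
\end{proof}

Till the end of the next section we work near a point $x\in X$. We use only the following assumptions, which imply all that was said about $\CS$ and $\CB$.
\begin{itemize}
\item[$(*)$] $X=\Spec R$ is a normal Gorenstein threefold, smooth outside $x$, with a generator $\theta$ of $\omega_X$. The fourfold $M$ is smooth, $f$ is projective with connected fibers, and $L\cong\omega_M^{-1}$ is ample and globally generated. The fiber $F=f^{-1}(x)$ has dimension at most two and the other fibers are curves.
\end{itemize}
We write $\fm\subset R$ for the ideal of $x$ and $K$ for the field of fractions of $R$. An element of $\CE$ is viewed both as an endomorphism of $\CS$ and as an anticanonical section. For $s,s'\in\CE$ put
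$$
b(s,s')=\tfrac12(ss'+s's)\in R,\qquad b(s)=b(s,s),\qquad s\times s'=\tfrac1{2i}(ss'-s's)\in\CE .
$$

Let $K'\supset K$ be a field over which the generic fiber of $f$ is $\PP^1$. Over $K'$ the class of \eqref{spin} is the canonical generator of $H^1(\PP^1,\omega)$, so up to a sign \eqref{spin} is the Euler sequence. Hence $\CB\otimes K'$ is a matrix algebra, and Lemma~\ref{alg} takes a traceless matrix to the vector field it induces on $\PP^1$. For any choice of a basis, with the corresponding affine coordinate $z$,
\begin{equation}\label{vf}
s=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&-m_{11}\end{pmatrix}
\quad\longleftrightarrow\quad
\pm(m_{12}+2m_{11}z-m_{21}z^2)\,\partial_z\wedge\theta^{-1}.
\end{equation}
In the basis of Pauli matrices, $b$ and $\times$ are the usual scalar and vector products, so they obey the usual identities. In the same basis one sees that if $s_1,s_2,s_3$ have a nondegenerate Gram matrix $B$, then they embed the generic fiber as the plane conic with matrix $B^{-1}$.

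\begin{lemma}\label{rec}
If $s_0,\dots,s_n\in\CE$ span $\CE\otimes K$ and have no common zeros, then $M$ is the normalization of the closure of its generic fiber in $X\times\PP^n$.
\end{lemma}

\begin{proof}
The morphism $M\to X\times\PP^n$ is finite because $L$ is ample, and it is an embedding on the generic fiber.
\end{proof}

\begin{lemma}\label{comm}
If $b(\CE)\subset\fm$, then every section $s\times s'$ vanishes at all points of~$F$.
\end{lemma}

\begin{proof}
For $y\in F$ the image of $\CE$ in $\mathfrak{sl}(\CS_y)$ is isotropic for the determinant. So it has dimension at most one, and its elements commute.
\end{proof}

\section{The singular points of $X$}\label{s-sing}

Assume that $(*)$ holds and that $X$ is singular at $x$. Let $\hR$ be the completion of $R$ at $x$ and put $\widehat M=M\times_X\Spec\hR$. The two models are distinguished by the value of the form $b$ at $x$.

\begin{proposition}\label{node}
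If $b(\CE)\not\subset\fm$, then $f$ is formally isomorphic to $M_2\to X_2$.
\end{proposition}

\begin{proof}
On an \'etale neighborhood of $x$ there is $s\in\CE$ with $b(s)=1$. Then $e=(1+s)/2$ is an idempotent. Conjugation by $\lambda e+(1-e)$ gives an action of $\Gm$ with weight decomposition $\CE=\CE_{-1}\oplus Rs\oplus\CE_1$. The group also acts on the generic fiber, and by Lemma~\ref{rec} it acts on $M$.

The open subset $U=\{s\ne0\}$ is affine and invariant. The ring $\CO(U)$ is finite over the $R$-algebra generated by the functions $s_\pm/s$ with $s_\pm\in\CE_{\pm1}$. These have weights $\pm1$, so every point of $U$ is either fixed or has trivial stabilizer. By \eqref{vf} we have $(s_+/s)(s_-/s)=-\frac12b(s_+,s_-)\in R$. Hence $\CO(U)^{\Gm}$ is finite over $R$. It is contained in $K$, because the generic fiber of $U$ is a single orbit. Thus $X=U/\!\!/\Gm$.

Apply Luna's slice theorem \cite{Lu} to the closed orbit over $x$. Since $X$ is singular at $x$, this orbit is a fixed point. The weights of its tangent space belong to $\{0,\pm1\}$, and the quotient is singular only for the weights $(1,1,-1,-1)$. Therefore, after the base change to $\hR$, the map $U\to X$ becomes the quotient map
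$$
\C^2\times\C^2\ni(u,v)\mapsto uv^T .
$$
The module $\CE_1/s$ is contained in the module of functions of weight one, which is generated by $u_1$ and $u_2$. By the finiteness above, its only common zero on the plane $v=0$ is the origin. By Nakayama's lemma the two modules are equal. The same holds in weight $-1$. So $\widehat M$ is the normalization of the closure of $U$ in $X\times\PP^4$ under the map $(u:v:1)$. Substituting $u=\alpha+ia$ and $v=\alpha-ia$, we obtain the slice $\tau=1$ of $M_0$.
\end{proof}

From now on we assume that $b(\CE)\subset\fm$. We denote by $A_X(v)$ the log discrepancy of a divisorial valuation $v$, normalized to have value group $\mathbb Z$. Recall that on a smooth variety the log discrepancy is at least the codimension of the center. The use of a general anticanonical divisor below is standard, see \cite{AW,Ka}.

\begin{lemma}\label{val}
The point $x$ is a hypersurface singularity of multiplicity two. There is a divisorial valuation $v$ centered at $x$ with $A_X(v)=2$ and $v(b(s))=1$ for general $s\in\CE$.
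\end{lemma}

\begin{proof}
For general $s$ the divisor $D=\{s=0\}$ is smooth and irreducible, and $\dim(D\cap F)\le1$. By \eqref{vf} its function field is $K(\sqrt{b(s)})$, and the residue of the form $1/s$, which generates $\omega_D$, equals $\pm\theta/(2\sqrt{b(s)})$.

Let $v$ be any divisorial valuation centered at $x$, and let $v'$ be an extension of it to $K(\sqrt{b(s)})$. The ramification index $e$ is $1$ if $v(b(s))$ is even and $2$ otherwise. The center of $v'$ lies in $D\cap F$, so
$$
2\le A_D(v')=e\big(A_X(v)-\tfrac12v(b(s))\big).
$$
Since $v(b(s))\ge1$, we get $A_X(v)\ge2$, and equality forces $v(b(s))=1$. Thus $x$ is a terminal Gorenstein point, hence a compound Du Val point \cite{Re}. By \cite{Ma} such a point has a divisor of discrepancy $1$ over it.
\end{proof}

\begin{proposition}\label{gram}
There are $s_1,s_2,s_3\in\CE$ without common zeros on $F$ whose Gram matrix
$$
B=\begin{pmatrix}P&\beta\\ \beta^T&\tau\end{pmatrix}
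$$
has the following properties. The entries $p_{11},p_{12},p_{22},\tau$ form a basis of $\fm/\fm^2$, the entries of the column $\beta$ lie in $\fm^2$, and the tangent cone of $X$ at $x$ is $\{\det P=0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: two linear forms.} Let $v$ be as in Lemma~\ref{val}, with uniformizer $\pi\in K$. After diagonalizing the equation of a conic over $K$, two of its coefficients have valuations of the same parity. So the generic fiber of $f$ splits over an extension $K'$ obtained by adjoining the square root of a unit. Let $O\subset K'$ be the ring of an extension of $v$ and let $\kappa$ be its residue field. Then $\pi$ is a uniformizer of $O$.

The algebra $\CB$ is finite over $R$, so it preserves an $O$-lattice in $(K')^2$. Modulo $\pi$ the elements of $\CE$ span an isotropic subspace of $\mathfrak{sl}_2(\kappa)$. Hence in a suitable basis of the lattice all of them have the form
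$$
s=\begin{pmatrix}\pi h(s)&\pi r(s)\\ q(s)&-\pi h(s)\end{pmatrix},
\qquad b(s)=\pi\, q(s)r(s)+\pi^2h(s)^2,
$$
where $h,q,r\colon\CE\to O$ are $R$-linear. Put $V=\CE/\fm\CE$ and let $\bar q,\bar r\colon V\to\kappa$ be the reductions of $q$ and $r$. Both are nonzero by Lemma~\ref{val}. So they define $\kappa$-points of the projective space $\PP(V^\vee)$ of lines in $V^\vee$.

\emph{Step 2: the closure of each of these points is a surface.} Let $v_1$ be the Gauss valuation of $K'(z)$ with respect to $z$, restricted to $\C(M)$. It is divisorial with uniformizer $\pi$, and its center $Z$ lies in $F$. The polynomial in \eqref{vf} is now $\pi r(s)+2\pi h(s)z-q(s)z^2$, which reduces to $-\bar q(s)z^2$.

Fix $s$ with $\bar q(s)\ne0$. For every $s'\in\CE$ we have $v_1(s'/s)\ge0$, and the residue of $s'/s$ is $\bar q(s')/\bar q(s)$. As $L$ is globally generated, $s$ does not vanish at the generic point of $Z$. So at that point $\omega_M$ is generated by
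$$
1/s=\pm\,\theta\wedge dz\,/\,(\pi r(s)+2\pi h(s)z-q(s)z^2).
$$
The denominator is a unit for the Gauss valuation, and orders of top forms do not change in unramified extensions. Hence $A_M(v_1)=A_X(v)=2$. So $Z$ has codimension at most two, and it is a two-dimensional component of $F$. The closure of $[\bar q]$ is the image of $Z$ under the finite morphism $F\to\PP(V^\vee)$ given by $L$, so it is a surface.

In the coordinate $z'=z/\pi$ the vector field becomes $(r(s)+2\pi h(s)z'-\pi q(s)z'^2)\partial_{z'}$. The same argument with the Gauss valuation for $z'$ proves the claim for $[\bar r]$.

\emph{Step 3: a degree count.} The ratios of values of $\bar q$ and the ratios of values of $\bar r$ together generate a subfield of $\kappa$ of transcendence degree two. Choose a smooth projective model $Y$ of it on which $[\bar q]$ and $[\bar r]$ define morphisms $y,y'\colon Y\to\PP(V^\vee)$. Let $H$ and $H'$ be the pullbacks of the hyperplane class. By Step 2 and the Hodge index theorem, each of the numbers $H^2$, $H'^2$, $H\cdot H'$ is at least $1$.

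Consider the product $y\cdot y'\colon Y\to\PP(S^2V^\vee)$ and its image $Q$. The pair $(y,y')$ is birational onto its image, and a product of two linear forms determines the factors up to order. So $Y\to Q$ has degree at most $2$.

Define $\vartheta\colon\fm/\fm^2\to\kappa$ by $g\mapsto g/\pi\bmod\pi$. This is a $\kappa$-point of the projectivized tangent cone of $X$, which is a quadric in $\PP^3$. We have $\vartheta(b(s))=\bar q(s)\bar r(s)$. Hence $Q$ is the image of a component of this quadric under the linear map dual to $b\colon S^2V\to\fm/\fm^2$, and $\deg Q\le2$. Altogether
$$
4\le(H+H')^2=\deg(Y/Q)\cdot\deg Q\le4 .
$$
Thus $H^2=H'^2=H\cdot H'=1$ and $\deg(Y/Q)=2$. So $y$ and $y'$ are birational onto planes, and the birational involution of $Y$ over $Q$ exchanges them. Therefore the two planes coincide and $y'\circ y^{-1}$ is a nontrivial birational involution of this plane. Its degree is $H\cdot H'=1$, so it is a linear involution.

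Choose $s_1,s_2,s_3\in\CE$ restricting to coordinates on the plane in which the involution is $\mathsf{diag}(1,1,-1)$. Put $q_j=\bar q(s_j)$. For some $\rho\in\kappa^\times$ and all $j,l\in\{1,2\}$ we get
$$
\vartheta(b(s_j,s_l))=\rho q_jq_l,\qquad \vartheta(b(s_j,s_3))=0,\qquad \vartheta(b(s_3))=-\rho q_3^2 .
$$
The elements $q_1^2,q_1q_2,q_2^2,q_3^2$ are linearly independent over $\C$, and $\dim\fm/\fm^2=4$. So $\vartheta$ is injective, and the statements about $B$ and the tangent cone follow.

\emph{Step 4: there are no common zeros.} The sections $s_1,s_2,s_3$ have no common zeros on $Z$, so it suffices to show that $F=Z$. Take a general $s$ with divisor $D$. The function $b(s)$ and the entries of $P$ form a basis of $\fm/\fm^2$, since this holds for $s=s_3$. By the splitting lemma $X$ is analytically $\{\det P=b(s)^n\}$, where $n$ is finite because the singularity is isolated. So the double covering $X'=\Spec R[w]/(w^2-b(s))$ has a single point over $x$, of type $\det P=w^{2n}$.

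The morphism $D\to X'$ is proper and birational. It is crepant, because $\theta/w$ generates both canonical bundles. Near that point it is therefore a small resolution, and its fiber $D\cap F$ is one irreducible curve \cite{Re}. Since $D$ is a general member of a free ample system, $F$ is irreducible.
\end{proof}

Next we improve the three sections. We now work over $\hR$, keeping the notation $\CE$ and $\fm$.

\begin{lemma}\label{normal}
The sections in Proposition~\ref{gram} can be chosen so that $\beta=0$ and $s_1\times s_2=ts_3$, where $t=u\tau$ for some $u\in\hR$. Then $\hR=\C[[P,\tau]]/(\det P-\tau t^2)$.
\end{lemma}

\begin{proof}
We will only make invertible linear changes of the $s_j$ and add vector products to them. By Lemma~\ref{comm} this creates no common zeros.

Write $\hR=\C[[P,\tau]]/(\Psi)$, where $\Psi$ has leading term $\det P$. The associated graded ring of $\hR$ is a domain. The element $T=b(s_1\times s_2,s_3)$ satisfies
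$$
T^2=\det B=\tau\det P-\beta^T\adj(P)\beta\in\fm^4,
$$
so $T\in\fm^2$. Lift $\beta$ and $T$ to power series of order at least two. The series $\det B-T^2$ has leading term $\tau\det P$ and is divisible by $\Psi$. So it equals $\Psi\tau'$, where $\tau'$ has leading term $\tau$.

We pass to the other component $\tau'=0$. Denote by a bar the reduction to the ring $\C[[P,\tau]]/(\tau')=\C[[P]]$. In this ring
\begin{equation}\label{other}
\bar\tau\det P-\bar\beta^T\adj(P)\bar\beta=\bar T^2 .
\end{equation}
The substitution $P=aa^T$ gives $\bar T=\pm i\,\bar\beta\wedge a$ in $\C[[a_1,a_2]]$. One side is even in $a$ and the other is odd, so both vanish. Hence $\bar T=\gamma\det P$ with $\gamma\in\C[[P]]$. Also $\bar\beta(aa^T)$ is the product of $a$ and an odd series, which means that $\bar\beta\equiv P\lambda$ modulo $\det P$ for some $\lambda\in\C[[P]]^2$. Since $P\adj(P)=\det P$, we may assume that $\bar\beta=P\lambda$. Then $\lambda(0)=0$, and \eqref{other} gives $\bar\tau=\lambda^TP\lambda+\gamma^2\det P$.

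Replace $s_3$ by $s_3-\lambda_1s_1-\lambda_2s_2-\gamma\,s_1\times s_2$. The new values of $\beta$ and $\tau$ are
$$
\beta-P\lambda\qquad\text{and}\qquad \tau-2\lambda^T\beta+\lambda^TP\lambda-2\gamma T+\gamma^2\det P .
$$
Both vanish modulo $\tau'$. The first has order at least two and the second has leading term $\tau$. So now $\beta=\tau\mu$ with $\mu_1,\mu_2\in\fm$. Replacing $s_j$ by $s_j-\mu_js_3$ for $j=1,2$, we achieve $\beta=0$ without changing $P$ and $\tau$ modulo $\fm^2$.

Now $T^2=\tau\det P$. The element $\tau$ is prime, as the associated graded ring of $\hR/(\tau)$ is a domain. So $T=\tau t$ with $t\in\fm$, and $\det P=\tau t^2$. This relation has leading term $\det P$, so it defines $\hR$. Since the singularity is isolated, $t\ne0$. The vector $s_1\times s_2$ is orthogonal to $s_1$ and $s_2$, hence it equals $ts_3$.

Finally, for a $2\times2$ matrix $C$ over $\hR$ replace $s_j$ by $s_j+\sum_lC_{jl}\,s_3\times s_l$ for $j=1,2$. This preserves $\tau$, the equality $\beta=0$, and $P$ modulo $\fm^2$. It replaces $t$ by
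$$
t(1+\tau\det C)+(CP)_{21}-(CP)_{12}.
$$
The last two terms can be made equal to any element of the ideal generated by the entries of $P$. So we can make $t$ divisible by $\tau$.
\end{proof}

\begin{proposition}\label{cusp}
If $b(\CE)\subset\fm$, then in Lemma~\ref{normal} one can take $t=\tau$, and $f$ is formally isomorphic to $M_3\to X_3$.
\end{proposition}

\begin{proof}
The functions $(P,t,\tau)$ identify $\Spec\hR$ with the hypersurface $t=u\tau$ in the completion of $X_0$ at the origin. Let $M'$ be the pullback of $M_0$ to it. Then $M'$ is a hypersurface in a regular scheme of dimension five. The points with $P=0$, $t=0$ are singular on $\Spec\hR$, so by Proposition~\ref{m0} all fibers of $M'$ except the closed one are curves. Hence $M'$ is the closure of its generic fiber.

Put $(a_1,a_2,c)=(s_1,s_2,is_3)$. The generic fiber of $\widehat M$ is the conic with matrix $B^{-1}$, and in these coordinates this is \eqref{conic}. Since $M'$ is finite over $\Spec\hR\times\PP^2$, Lemma~\ref{rec} shows that $\widehat M$ is the normalization of $M'$.

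In the chart $c=1$ the equation of $M'$ is
$$
a\wedge\alpha=\tau\cdot u(\tau aa^T+\alpha\alpha^T,\tau).
$$
If $u\in\fm$, then the origin is a double point whose quadratic part has rank at least four. Such a point is normal, so $\widehat M$ would be singular. Hence $u$ is a unit. Replacing $s_1$ by $u^{-1}s_1$ we get $t=\tau$, and Corollary~\ref{slices} finishes the proof.
\end{proof}

Propositions~\ref{node}, \ref{cusp} and~\ref{fano} together with Corollary~\ref{slices} prove Theorem~\ref{mt}. The scheme of lines in \cite{K10} satisfies $(*)$ near each node of its base, so its germ there is $M_2\to X_2$.

\begin{proof}[Proof of Corollary~\ref{high}]
As in section~\ref{s-alg}, $X$ is factorial, preimages of prime divisors are irreducible, and the fibers of dimension greater than one sweep out a subset of codimension at least two in $M$. Let $\dim X\ge4$ and let $H\subset X$ be a general hyperplane section. Then $f^{-1}(H)$ is smooth with relatively ample anticanonical class. By \cite{RS} the restriction map from the class group of $X$ to that of $H$ is an isomorphism, so $H$ is factorial. The other two properties persist by Bertini's theorem, applied in particular to the components of the discriminant and their preimages. Hence $f^{-1}(H)\to H$ has relative Picard number one, so it is again an extremal contraction. We continue until Theorem~\ref{mt} applies.
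\end{proof}

\section{Derived category of $M$}\label{s-der}

We return to the global setting. Consider the adjoint functors
$$
\Phi(N)=f^*N\otimes_{\CB}\CS,\qquad \Phi^!(E)=Rf_*\RCHom(\CS,E),
$$
where $N$ is a complex of right $\CB$-modules and all operations are derived. Lemma~\ref{alg} gives $\Phi^!\Phi\cong\mathsf{id}$. So $\Phi\colon\D^\perf(X,\CB)\to\D^b(M)$ is fully faithful. By \eqref{spin} we also have $\Phi^!f^*=0$.

\begin{lemma}\label{gldim}
For every $x\in X^\circ$ the algebra $\CB_x$ has finite global dimension.
\end{lemma}

\begin{proof}
First let the fiber over $x$ be a curve. Near $x$ the bundle $L$ is generated by two sections, so by the Koszul complex $\CO_M$ and $L$ generate $\D^b(M)$ there. Hence so do $\CO_M$ and $\CS$. It follows that $\Phi^!$ takes values in perfect complexes. Let $N$ be a coherent $\CB$-module and let $E$ be the canonical truncation of $\Phi(N)$ in degrees $\ge-n$ with $n\gg0$. The map $N\to\Phi^!(E)$ is an isomorphism on cohomology in nonnegative degrees, so it splits. Thus $N$ is perfect.

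At a singular point we may pass to the completion. At a node, the proof of Proposition~\ref{node} identifies $\CB$ with $\End(\hR\oplus I)$, where $I$ is the module generated by $u_1,u_2$. This is the noncommutative resolution of the node, of global dimension three \cite{VdB}.

At a cusp, take $s_1,s_2,s_3$ with $t=\tau$ as in Proposition~\ref{cusp}, and let $\Gamma\subset\CB$ be the $\hR$-algebra they generate. In $\Gamma$ we have
$$
s_3s_1=-s_1s_3,\qquad s_3s_2=-s_2s_3,\qquad s_1s_2-s_2s_1=2i\,s_3^3,\qquad s_3^2=\tau .
$$
So $s_3$ is a normal element and a nonzerodivisor. The ring $\Gamma/(s_3)$ is commutative with $s_js_l=p_{jl}$, hence it is a quotient of $\C[[s_1,s_2]]$. Its support in $\Spec\hR$ is the surface $\tau=0$, so it equals $\C[[s_1,s_2]]$. Therefore $\Gamma$ is local. Its simple module has finite projective dimension over $\Gamma/(s_3)$, and hence over $\Gamma$. So $\Gamma$ has finite global dimension.

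It remains to see that $\Gamma=\CB$. As $\det B=\tau^4$, we have $\CB\subset\tau^{-4}\Gamma$. Since $\Gamma/(s_3)$ is a domain, the $s_3$-adic order is a valuation on $\Gamma[\tau^{-1}]$. It is bounded below on the ring $\CB$, hence nonnegative on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sod}]
Over $X^\circ$, Lemma~\ref{gldim} shows that $\Phi$ is a fully faithful functor on $\D^b(X^\circ,\CB)$ with a right adjoint. This gives a decomposition
$$
\D^b(f^{-1}(X^\circ))=\langle\ker\Phi^!,\ \Phi(\D^b(X^\circ,\CB))\rangle .
$$
Over $X_\sm$ the functor $f^*$ is fully faithful with left adjoint $f_!=Rf_*(-\otimes L^{-1})[1]$, so
$$
\D^b(f^{-1}(X_\sm))=\langle f^*\D^b(X_\sm),\ \ker f_!\rangle .
$$
Both decompositions are linear over the base. In both, $\CO_M$ lies in the first component and $\CS$ lies in the second. Over $X^\circ\cap X_\sm$ these two bundles locally generate the derived category, so the decompositions agree there. Linear semiorthogonal decompositions of categories of perfect complexes satisfy Zariski descent \cite{AE}, and $X^\circ\cup X_\sm=X$. We obtain a decomposition $\langle\CA,\CC\rangle$ with all the required properties, except possibly the description of the kernel.

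Let $E\in\CA$ and $Rf_*E=0$. Then $E$ is supported over the singular points of $X$. For objects with such support, \eqref{spin} shows that these two conditions together are equivalent to
\begin{equation}\label{acyc}
Rf_*E=Rf_*(E\otimes L^{-1})=0 .
\end{equation}
The sheaves $\CO_\Sigma(-1)$ satisfy \eqref{acyc}.

Conversely, let $E$ satisfy \eqref{acyc}. By Theorem~\ref{mt} we may assume that $M=M_k$. Let $\varphi\colon M_k\to X_k\times\PP^2$ be the finite morphism given by $(a:c)$. Condition \eqref{acyc} means that $\varphi_*E\cong N\boxtimes\CO(-1)$ for some complex $N$. This property passes to the cohomology sheaves of $E$ and then to the factors of their $\fm$-adic filtrations. So we may assume that $E$ is a sheaf and $N$ is a vector space at the origin.

Multiplication by $\alpha_j$ is then given by a matrix of linear forms in $a$ and $c$. By \eqref{eqs} we have $a_1\alpha_2=a_2\alpha_1$ on $E$. So $\alpha_j=a_j\varepsilon$ for a constant matrix $\varepsilon\in\End(N)$, and $\varepsilon^2=-\tau$. A complete $\varepsilon$-invariant flag in $N$ gives a filtration of $E$. Its factors are the sheaves $\CO_\Sigma(-1)$ on the planes of Proposition~\ref{m0}.
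\end{proof}

\section{Concluding remarks and further questions}\label{s-f}

\begin{remark}
The slices $\tau=t+\delta$ of $M_0$ form a smooth family of fourfolds. For $\delta\ne0$ the base has a node, with two planes over it. As $\delta$ tends to zero, the discriminant $\tau=0$ moves onto the node, the node becomes a cusp, and the two planes collide. A loop around $\delta=0$ exchanges the planes. So neither of the two flips used in \cite{K10}, and neither of the two small resolutions, survives in the limit. The category $\CA$, which involves no choice of a plane, does survive.
\end{remark}

We have not classified the germs of $f$ at two-dimensional fibers over \emph{smooth} points of $X$. Theorem~\ref{sod} holds at these points, but there it describes $\CC$ only as the kernel of $f_!$. In view of the model $M_3$, it would be good to know whether such a fiber can be generically nonreduced. The method of section~\ref{s-sing} may help. For the blowup $v$ of a smooth point with $b(\CE)\subset\fm$, the inequality in the proof of Lemma~\ref{val} gives $v(b(s))\le3$.

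Another question is what singularities the base of a conic fibration with smooth total space can have in codimension greater than three. In particular, is it always terminal?

\end{document}
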